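\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\SL}{SL_3(\mathbb{R})}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\nullity}{nullity}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Signatures of real algebraic curves]{Signatures of real algebraic curves at roots of unity of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Orevkov bound the signature and nullity of the complex scheme of a dividing plane curve by its genus, at roots of unity of odd prime order. For algebraic curves, we extend this bound to the whole range of the parameter. It is unchanged at roots of every odd order. At certain roots of even order it acquires an explicit correction, which cannot be omitted. This prohibits new complex schemes. We also show that a real algebraic curve of any odd degree $m\ge3$ has at most $(m-3)^2/4$ non-empty ovals.
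\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real algebraic curves and their links}
Let $A\subset\cp$ be a nonsingular real algebraic curve of degree $m\ge2$ and genus $g=(m-1)(m-2)/2$, and let $C=A\cap\rp$. The curve is \emph{dividing} if $A\setminus C$ has two components $A_+$ and $A_-$. In that case we orient $C$ as the boundary of $A_+$. A nonempty collection of disjoint oriented circles in $\rp$, up to isotopy and reversal of all orientations, is a \emph{complex scheme}.

We use the construction of Gilmer \cite{G2} and Gilmer--Orevkov \cite{GO}. Let $\tilde D$ be $\cp$ with $\rp$ replaced by its normal circle bundle $\tilde Q$. A point of $\tilde Q$ is a pair $(y,w)$, with $w$ a tangent direction to $\rp$ at $y$; it is the limit of $y+i\varepsilon w$ as $\varepsilon\to0^+$. The manifold $\tilde D$ is a disk bundle over the conic $\Omega=\{z_0^2+z_1^2+z_2^2=0\}$. Complex conjugation acts freely on it, and by $w\mapsto-w$ on $\tilde Q$. Denote the quotients by $D$ and $Q$. Then $\tilde D\simeq S^2$ and $D\simeq\rp$.

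The tangent lines to a complex scheme $C$ form an oriented link $L(C)\subset Q$. It lifts to $\tilde D$, so it bounds a connected oriented proper surface $G\subset D$. When $C$ comes from a dividing curve, we take for $G$ the image of the closure of $A_+$.

\subsection{Signature and nullity}
A loop $\gamma$ in $D\setminus G$ has a linking number with $G$ in $\frac12\BZ$. For real $x\in(0,1/2)$, let $\CL_x$ be the rank one local system with monodromy $\exp(4\pi i x\Lk(\gamma,G))$. Put
\[
\sig_x(C)=\Sign(D\setminus G;\CL_x),\qquad \eta_x(C)=\dim H_1(Q\setminus L(C);\CL_x).
\]
As usual for link signatures, the choice of $G$ does not matter (see \cite{V}). For $x=b/p$, with $p$ an odd prime, these are the invariants of \cite{GO}. At the other jumps of the signature function, \cite{GO} assigns a conventional value, whereas we use the actual twisted signature.

The restriction of \cite[Theorem 1.3]{GO}, which goes back to \cite{G2}, says that a dividing curve satisfies
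\begin{equation}\label{old}
|\sig_x(C)|+\eta_x(C)\le (m-1)(m-2)/2
\end{equation}
for $x=b/p$. The proof reduces homology modulo $p$. It applies equally to prime powers and to flexible curves, but not to other denominators. The missing cases cannot be recovered by taking limits, since $\eta_x$ may be nearly the number of ovals at a point while vanishing nearby.

We need one numerical characteristic. A \emph{region} is a component of $\rp\setminus C$. An oval is \emph{empty} if it bounds a region which is a disk. For a region $R$, let $c_R$ be twice the linking number of $L(C)$ with the fiber of $Q$ over a point of $R$. If $\Lambda^\pm_R$ are the numbers of positive and negative ovals encircling $R$, then \cite[Propositions 1.7, 1.8]{GO}
\[
\pm c_R=\begin{cases}1+2(\Lambda^-_R-\Lambda^+_R)&\text{if $m$ is odd,}\\ 2(\Lambda^-_R-\Lambda^+_R)&\text{if $m$ is even.}\end{cases}
\]
Let $e_x(C)$ be the number of empty ovals whose interior $R$ satisfies $xc_R\in\frac12+\BZ$.

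\begin{thm}\label{main}
Let $C$ be the complex scheme of a dividing real algebraic curve of degree $m\ge 2$. For every real $x\in(0,1/2)$,
\[
|\sig_x(C)|+\eta_x(C)\le \frac{(m-1)(m-2)}2+2\min\{e_x(C),\,m-1\}.
\]
In particular, \eqref{old} holds unless $x$ is a fraction whose reduced denominator is congruent to $2m$ modulo $4$. It holds for all odd denominators.
\end{thm}

One would like to have \eqref{old} for all $x$, but this is false. In \S\ref{hand} we give curves for which the correction term is positive and is attained. We do not know whether the correction can always be replaced by $2$.

Theorem \ref{main} rests on the following substitute for reduction modulo $p$.

\begin{thm}\label{van}
For a dividing real algebraic curve of degree $m\ge2$,
\[
\dim H^1(D\setminus G;\CL_x)\le\min\{e_x(C),\,m-1\}.
\]
\end{thm}

Finashin \cite{F1,F2} computed $\pi_1(\cp\setminus(\rp\cup A))$ for perturbations of line arrangements, using the conic $\Omega$. For a maximal nest he found the group $\langle a,b\mid a^mb^m=1\rangle$, so one cannot hope to deduce Theorem \ref{van} from commutativity. We instead compare $A$ with its images under real projective transformations. The idea of moving a curve to control the fundamental group of its complement comes from work on Zariski's problem \cite{De,N}. Here the difficulty is that real tangencies occur in codimension one and have to be crossed. The argument uses algebraicity, and we claim nothing for flexible curves.

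\subsection{Calculating $\sig_x(C)$ and $\eta_x(C)$}
We recall the plumbing tree $\Gamma$ of \cite[\S1.3]{GO}. Let $J$ be the one-sided component of $C$, or an auxiliary one-sided curve if there is none. In the second case, cut the outer region along $J$.
\begin{itemize}
\item There is a vertex of weight $2\chi(R)$ for each region $R$. There is a vertex of weight $0$ for each oval, joined to the two adjacent regions.
\item There are vertices $u_1,u_2,u_3$ of weights $1,2,2$, with $u_1$ joined to $u_2$, $u_3$ and the outer region.
\item An oval of sign $\epsilon$ lying inside $k$ other ovals carries an arrow of sign $(-1)^{k+1}\epsilon$. If $J\subset C$, then $u_2$ carries a positive arrow.
\item Let $w_v$ be the weights, $M_\Gamma$ the plumbing matrix, and $\vec s$ the row vector of signs of arrows. Put $\vec c=-2\vec sM_\Gamma^{-1}$ and $\Delta=2\vec sM_\Gamma^{-1}\vec s^{\,t}$.
\item Let $\Gamma^+$ be obtained by making each arrowhead a vertex $v$, with $c_v=\pm2$ according to the sign of the arrow.
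\item Call $v$ \emph{null} if $xc_v\in\BZ$. Let $z$ be the number of null vertices, and $\fE$ the number of edges of $\Gamma^+$ with a null endpoint. Let $\fZ$ be the subgraph spanned by the null vertices all of whose neighbors in $\Gamma^+$ are null.
\end{itemize}
Write $\{t\}$ for the fractional part and $B(t)=\{t\}(1-\{t\})$. Let $\psi(t)=1-2\{t\}$ for $t\notin\BZ$, and $\psi(t)=0$ for $t\in\BZ$. The formulas of \cite[Theorem 1.4]{GO} carry over to all denominators.

\begin{prop}\label{form}
For every complex scheme $C$ and every rational $x\in(0,1/2)$,
\begin{align*}
\sig_x(C)&=\Delta B(2x)+2\sum_{v\in\Gamma}w_vB(xc_v)-\sum_{vv'}\psi(xc_v)\psi(xc_{v'})+\Sign M_{\fZ}-2,\\
\eta_x(C)&=\fE+\nullity M_{\fZ}+|\fZ|-2z.
\end{align*}
Here $vv'$ runs over the edges of $\Gamma^+$, and $|\fZ|$ is the number of vertices of $\fZ$.
\end{prop}

\subsection{A hand calculation}\label{hand}
Let $m=2k+1$, and let $C$ consist of $J$ and a nest of $k$ negative ovals. This is the complex scheme of a maximal nest curve. We have $\Delta=1-m^2$ and $(c_{u_1},c_{u_2},c_{u_3})=(-2m,m-1,m)$. Also $c_v=\pm2m$ at each oval and $c_v=\pm m$ at the innermost disk. The other regions have weight zero and odd $c_v$. For $x=j/2m$ with $j$ odd and $0<j<m$, the null vertices are $u_1$ and the ovals, and
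\[
\sig_x(C)=1-j(m-j),\qquad\eta_x(C)=k+1,\qquad e_x(C)=1.
\]
For the cubic at $x=1/6$ we get $|\sig_x|+\eta_x=3=g+2$. For the quintic at $x=3/10$ we get $|\sig_x|+\eta_x=8=g+2$. In both cases \eqref{old} fails and Theorem \ref{main} is an equality.

\subsection{Prohibiting an infinite sequence of complex schemes}
For large odd $m$, choose positive integers $n_-,n_+$ with
\[
64n_--56n_+=m^2-225,\qquad |n_-+n_+-0.376\,m^2|\le15,
\]
and $n_-+n_++7\equiv g\pmod 2$. This is possible since $8$ divides $m^2-225$, and one may add $(7,8)$ to any solution of the equation. Let $C_m$ consist of $J$, a nest of seven negative ovals, and $n_-$ negative and $n_+$ positive empty ovals inside the innermost of the seven.

\begin{thm}\label{seq}
For all sufficiently large odd $m$, the scheme $C_m$ satisfies the Harnack inequality, Klein's congruence, the Rokhlin--Mishachev formula, and the inequality \eqref{old} at every rational $x\ne4/15$. It is not the complex scheme of a real algebraic curve of degree $m$.
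\end{thm}

Thus no prime power denominator prohibits these schemes. They also satisfy Orevkov's inequalities for algebraic curves \cite[Theorem 1.1]{O}. The left sides of those inequalities are at least $n_-$ and $n_+$, which exceed $0.18\,m^2$, and the right sides are $0.063\,m^2+O(m)$.

\subsection{Non-empty ovals}
A prime power hypothesis also enters the inequality of Viro and Zvonilov \cite{VZ}. It bounds the number of non-empty ovals of a curve of odd degree $m$ by
\[
\frac{(m-3)^2}4+\frac{m^2-q^2}{4q^2},
\]
where $q$ is the largest prime power dividing $m$. For algebraic curves there is also Zvonilov's bound $(m-1)(m-3)/4$ \cite{Z1}. See \cite{SC,Z2} for recent work. One of our lemmas, together with Galois conjugation, removes the dependence on $q$.

\begin{thm}\label{vz}
A nonsingular real algebraic curve of odd degree $m\ge3$, dividing or not, has at most $(m-3)^2/4$ non-empty ovals.
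\end{thm}

For $m=15$ this gives $36$, where the two earlier bounds give $38$ and $42$.

\subsection{Conventions and organization}
Local systems are complex, unitary and of rank one. We often use the fact that a bundle of circles, or of punctured disks, is acyclic when the monodromy around the fiber is not $1$.

Theorem \ref{van} is proved in \S\ref{s.van}, and Theorem \ref{main} in \S\ref{s.main}. Proposition \ref{form} is proved in \S\ref{s.form}. The last two sections prove Theorems \ref{seq} and \ref{vz}.

\section{Moving the curve; Proof of Theorem \ref{van}}\label{s.van}

Let $\tilde X$ be the complement in $\tilde D$ of the closure of $A\setminus C$. Its interior is $\cp\setminus(\rp\cup A)$. If $A$ is dividing, $\tilde X$ is a double cover of $X=D\setminus G$.

A class $\xi\in H^1(\,\cdot\,;\CL)$ is represented by a flat bundle $\CA$ of affine lines with linear part $\CL$. It vanishes on a subspace exactly when $\CA$ has a flat section there. On a connected subspace where $\CL$ is nontrivial, there is at most one flat section. On an acyclic subspace there is exactly one.

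\subsection{General position}
In this subsection $A$ need not be dividing.

\begin{lem}\label{gen}
Let $F$ be $A$ or $\Omega$. Suppose that $h_0\in\SL$, that $h_0F$ is transverse to $A$, and that $a\in F$ is a non-real point with $h_0a\notin A$. Every loop in $\tilde X$ based at $h_0a$ is homotopic to a loop $t\mapsto h_ta$, where $h_t$ is a loop in $\SL$ based at $h_0$ with the following property. The curve $h_tF$ is transverse to $A$, except for finitely many simple tangencies at real points. At each of these, two real intersection points are exchanged for two conjugate ones, or conversely.
\end{lem}

\begin{proof}
The group $\SL$ has dimension $8$. It is transitive on non-real points, and the stabilizer is the connected group of orientation preserving similarities of a Euclidean plane. So the given loop lifts to a loop $h_t$, which we may perturb.

The group is also transitive on each of the following spaces:
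\begin{itemize}
\item flags with non-real point and non-real line (dimension $6$);
\item flags with non-real point and real line (dimension $4$);
\item real $2$-jets of curves with nonzero curvature (dimension $4$);
\item real flags (dimension $3$).
\end{itemize}
Each of $A$ and $F$ has finitely many inflection points. Each has finitely many non-real points with real tangent, since such a tangent is a bitangent. Hence the $h$ for which $hF$ is tangent to $A$ at a non-real point form a semialgebraic set of dimension at most $\max\{2+2+2,\,4\}=6$. Those giving contact of order at least three at a real point form a set of dimension at most $\max\{1+1+4,\,5\}=6$. A generic loop misses both sets. Near a simple real tangency, the signed gap between the two branches is a submersive function of $h$, as one sees using translations. A generic loop is transverse to its zero set.
\end{proof}

\begin{lem}\label{conic}
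Let $\CL$ be a local system on $\tilde X$ which is nontrivial on the meridians of $A$. If $h_0\Omega$ is transverse to $A$, then the restriction $H^1(\tilde X;\CL)\to H^1(h_0\Omega\setminus A;\CL)$ is injective.
\end{lem}

\begin{proof}
Suppose that $\CA$ has a flat section $\zeta$ over $h_0\Omega\setminus A$. Represent a loop as in Lemma \ref{gen}. There are no tangencies, since $\Omega$ has no real points. So the surfaces $h_t\Omega\setminus A$ form an isotopy, and $\zeta$ continues along it. By uniqueness, $\zeta$ returns to itself. Thus $\zeta(h_0a)$ is fixed by the holonomy of every loop, and $\CA$ has a global flat section.
\end{proof}

Now let $A$ be dividing. By transfer, $H^1(X;\CL_x)$ injects into $H^1(\tilde X;\CL_x)$. By Lemma \ref{conic} it therefore injects into the twisted $H^1$ of the image of $h_0\Omega\setminus A$ in $X$. This image is a projective plane with $m$ punctures. Its twisted cohomology is concentrated in degree one, and its Euler characteristic is $1-m$. So
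\begin{equation}\label{mbound}
\dim H^1(X;\CL_x)\le m-1.
\end{equation}

\subsection{A class near the real curve}
Let $\CA$ represent $\xi\in H^1(X;\CL_x)$, and pull it back to $\tilde X$. On a punctured tubular neighborhood of $G$ it has a unique flat section. This lifts to sections $\zeta_+$ and $\zeta_-$ near $A_+$ and $A_-$.

For $p\in C$, let $\tau_p$ be the positive tangent direction. The closure of $A_\pm$ meets the fiber of $\tilde Q$ over $p$ at $\pm\tau_p$. The rest of this fiber consists of two open semicircles in $\tilde X$. On each of them, continue $\zeta_+$ from the end $\tau_p$ and $\zeta_-$ from the end $-\tau_p$. Conjugation exchanges the two semicircles and the two sections. So if $\zeta_+=\zeta_-$ on one semicircle, the same holds on the other. Put
\[
T=\{p\in C: \zeta_+=\zeta_-\text{ over }p\},\qquad S=C\setminus T.
\]
By flatness, $S$ and $T$ are unions of components of $C$.

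For $y\in\rp\setminus C$, let $\phi_y$ be the holonomy of $\CA$ around the fiber of $Q$ over $y$. Call an element of $\CA$ over $(y,w)$ \emph{fixed} if $\phi_y$ fixes it. A semicircle over $y$ projects onto the whole fiber of $Q$. Hence, for $y$ near $p\in C$,
\begin{equation}\label{fixed}
\zeta_+\text{ is fixed over }y\iff p\in T\iff\zeta_-\text{ is fixed over }y.
\end{equation}

\begin{lem}\label{empty}
An empty oval whose interior $R$ has $xc_R\notin\frac12+\BZ$ lies in $T$.
\end{lem}

\begin{proof}
Take a circle in $R$ parallel to the oval and close to it. Its tangent directions form a loop in $\tilde Q$ along which $\zeta_+$ is a flat section. Over the disk $R$, this loop is homotopic to a fiber of $\tilde Q$, which covers a fiber of $Q$ twice. So $\phi_y^2\zeta_+=\zeta_+$. The linear part of $\phi_y$ is $\lambda=\exp(\pm2\pi ixc_R)\ne-1$, and
\[
0=\phi_y^2\zeta_+-\zeta_+=(1+\lambda)(\phi_y\zeta_+-\zeta_+).
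\]
Now apply \eqref{fixed}.
\end{proof}

At a chosen point of a semicircle, $\zeta_--\zeta_+$ is an element of a fiber of $\CL_x$ which depends linearly on $\xi$. By Lemma \ref{empty}, the classes for which $S$ contains no empty oval form a subspace of codimension at most $e_x(C)$. In view of \eqref{mbound}, Theorem \ref{van} follows from the next proposition.

\subsection{Crossing the real tangencies}

\begin{prop}\label{cross}
If $S$ contains no empty oval of $C$, then $\xi=0$.
\end{prop}

\begin{proof}
We follow the proof of Lemma \ref{conic}, with $A_+$ in place of $\Omega$. Suppose $hA$ is transverse to $A$. A flat section $\zeta$ over $hA_+\setminus A$ has a boundary value at $(y,w)$ for each $y\in hC$, where $w$ is the positive tangent direction of $hC$. Call $\zeta$ \emph{admissible} if at each crossing $p\in hC\cap C$ this value is $\zeta_+$ or $\zeta_-$. The sign may depend on $p$.

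\emph{The initial section.} Choose $h_0$ close to the identity so that $h_0A$ is transverse to $A$ and meets it at some non-real point. To do this, fix a point of $A_+$ with non-real tangent, move the tangent slightly by the stabilizer of that point, and then perturb.

Let $\pi:N\to A$ be a conjugation equivariant tubular neighborhood in $\cp$. Then $\pi^{-1}(A_+)\setminus A$ misses $\rp$ and is acyclic, so it has a unique flat section. Since $h_0A$ is an equivariant section of $\pi$, we have $h_0A_+\subset\pi^{-1}(A_+)$. By restriction we get a flat section $\zeta$ over $h_0A_+\setminus A$. It is admissible, with value $\zeta_+$ at every crossing. It is the only flat section over this surface, because the surface has a puncture.

Let $h_t$ be a loop as in Lemma \ref{gen}, with $F=A$ and $a\in A_+$. We show that $\zeta$ continues to an admissible section for all $t$. Between tangencies this is clear: the surfaces move by isotopy, and $\zeta,\zeta_+,\zeta_-$ are all flat along the path of a crossing. To pass a tangency we keep track of one more piece of information.

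\emph{A system of circles.} Suppose $\zeta$ has been continued admissibly up to time $t$. Consider whether its boundary value at $y\in h_tC\setminus C$ is fixed. The answer is locally constant in $(t,y)$. By \eqref{fixed} and admissibility, it is the same on both sides of a crossing $p$, and it is affirmative there exactly when $p\in T$. At time $0$ it is affirmative exactly on $h_0T$. So at time $t$ it is affirmative exactly on $h_tT$. In particular
\[
h_tS\cap T=\emptyset,\qquad h_tT\cap S=\emptyset.
\]
At a crossing $p\in S\cap h_tS$ there is a unique sign $\epsilon$ with $\zeta=\zeta_\epsilon$. Smooth this crossing coherently with the direction $\epsilon\tau_p$ on $S$ and the positive direction on $h_tS$. This turns $S\cup h_tS$ into a system $\Sigma_t$ of disjoint circles missing $T$.

The system $\Sigma_0$ is, up to isotopy, the boundary of a tubular neighborhood of $S$. No oval of $S$ is empty. Also $C$ has at least one oval, since a dividing curve with $C=J$ has degree $1$ by the Rokhlin--Mishachev formula \cite{R2}. So the following holds at $t=0$:
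\begin{itemize}
\item[$(*)$] no circle of $\Sigma_t$ bounds a disk whose interior misses $\Sigma_t\cup T$.
\end{itemize}
We will see that the isotopy type of the pair $(\Sigma_t,T)$ never changes, so that $(*)$ persists.

\emph{A tangency.} Suppose that at time $t_0$ there is a tangency at $p$, and that admissibility and $(*)$ hold just before. Choose local holomorphic coordinates $(u,v)$ on a small bidisk about $p$, compatible with conjugation, in which
\[
A=\{v=0\},\qquad h_tA_+=\{v=\varphi_t(u),\ \Ima u>0\}
\]
for $t$ near $t_0$. The real function $\varphi_t$ has two zeros, which collide at time $t_0$. Let $\sigma$ be the sign for which $A_\sigma=\{v=0,\ \Ima u>0\}$. The set $U=\{v\ne0,\ \Ima u>0\}$ lies in $\tilde X$ and is acyclic. Its flat section is $\zeta_\sigma$.

We claim that, just before $t_0$, we have $\zeta=\zeta_\sigma$ on the connected surface $h_tA_+\cap U$. If the zeros of $\varphi_t$ are not real, this surface has a puncture, and the claim follows from uniqueness. If they are real, they give two crossings, which are the corners of a small bigon. Were the claim false, admissibility would give $\zeta=\zeta_{-\sigma}\ne\zeta_\sigma$ at both corners. Both would then lie in $S\cap h_tS$. The positive direction of $h_tC$ is close to $\sigma\tau_p$, so the directions used for smoothing would run around the bigon. The bigon would become a circle of $\Sigma_t$ contradicting $(*)$. This proves the claim.

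We can now continue $\zeta$ past $t_0$, using $\zeta_\sigma$ inside the bidisk and the isotopy outside. At any crossings in the bidisk, before or after $t_0$, the value is $\zeta_\sigma$. So $\zeta$ remains admissible. If these crossings lie on $S$, their smoothing gives two parallel arcs, just as when they are absent. If they lie on $T$, they do not affect $\Sigma_t$. Thus the isotopy type of $(\Sigma_t,T)$ is unchanged. Simultaneous tangencies are treated independently.

\emph{Conclusion.} At the end of the loop, $\zeta$ returns to itself by uniqueness. So $\zeta(h_0a)$ is fixed by the holonomy along $t\mapsto h_ta$, and this is an arbitrary element of $\pi_1(\tilde X)$. Hence $\xi$ vanishes on $\tilde X$, and $\xi=0$ by transfer.
\end{proof}

\section{Signature and nullity; Proof of Theorem \ref{main}}\label{s.main}

Replace $X$ by the compact exterior of $G$. All coefficients are in $\CL_x$. Put $\beta_i=\dim H_i(X)=\dim H^i(X)$. The circle bundle over $G$ is acyclic, and so is its boundary. Hence $H_*(\partial X)=H_*(Q\setminus L(C))$. We have $\beta_0=\beta_4=0$ and $\chi(X)=\chi(D)-\chi(G)=g$, so $\beta_2=g+\beta_1+\beta_3$.

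Consider the exact sequence
\[
H_2(X)\to H_2(X,\partial X)\to H_1(\partial X)\to H_1(X)\to H_1(X,\partial X)\to0.
\]
By duality, the second term has dimension $\beta_2$ and the fifth has dimension $\beta_3$. The first map is the intersection form. Its rank is therefore
\[
\beta_2-\eta_x(C)+\beta_1-\beta_3=g+2\beta_1-\eta_x(C).
\]
This rank is at least $|\sig_x(C)|$, and Theorem \ref{van} gives the stated inequality.

Finally, suppose $e_x(C)>0$. Then $xc\in\frac12+\BZ$ for some integer $c\equiv m\pmod2$. So $x$ is rational, and its reduced denominator contains exactly one more factor of $2$ than $c$ does. That denominator is congruent to $2m$ modulo $4$. \qed

\section{Plumbing; Proof of Proposition \ref{form}}\label{s.form}

Let $Z$ be a closed oriented $4$-manifold. Let $F_i\subset Z$ be closed connected oriented surfaces in general position, with union $F$. Let $\CL$ be a local system of finite order $q$ on $Z\setminus F$, with monodromy $e^{2\pi i\theta_i}\ne1$ around $F_i$. Then
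\begin{equation}\label{nc}
\Sign(Z\setminus F;\CL)=\Sign Z-2\sum_iB(\theta_i)\,F_i\cdot F_i+\sum_{i<j}\psi(\theta_i)\psi(\theta_j)\,F_i\cdot F_j.
\end{equation}
This is the branched cover formula of Rokhlin \cite{R1} and Gilmer \cite{G1,G3}. In the generality stated, it follows from Kawasaki's index theorem \cite{K}. Make $Z$ an orbifold with group $\BZ_q$ along each $F_i$, and subtract the untwisted signature formula from the twisted one. The surface $F_i$ contributes
\[
\frac{F_i\cdot F_i}{q^2}\sum_{k=1}^{q-1}(e^{2\pi ik\theta_i}-1)\csc^2\frac{\pi k}q=-2B(\theta_i)\,F_i\cdot F_i.
\]
A positive crossing of $F_i$ and $F_j$ contributes $-q^{-2}K(\theta_i)K(\theta_j)$, where
\[
K(\theta)=\sum_{k=1}^{q-1}e^{2\pi ik\theta}\cot\frac{\pi k}q=iq\,\psi(\theta).
\]
A negative crossing contributes the opposite.

Let $W$ be the plumbing along $\Gamma$, with spheres $S_v$. By \cite[Theorem 2.1]{GO}, $\partial W=Q$, $\Sign W=2$, and $L(C)$ bounds the fiber disks specified by the arrows. By \cite[Proposition A.2]{GO}, $c_v$ is twice the linking number of $L(C)$ with the meridian of $S_v$. Likewise, the linking number of $L(C)$ with its push-off by parallel fibers is $-\Delta/2$.

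We argue as in \cite[Theorem 4.1]{GO}. Let $W'$ be the exterior in $W$ of the fiber disks and the non-null spheres. The system $\CL_x$ extends from $Q\setminus L(C)$ to $W'$. Let $Y$ be the part of the null spheres lying in $W'$. The parts of $W'$ over the non-null spheres are acyclic, as are their overlaps with the other parts and the boundaries of the removed neighborhoods. So, with twisted coefficients,
\[
H_*(W')=H_*(Y),\qquad H_*(\partial W')=H_*(Q\setminus L(C)).
\]
The unpunctured spheres in $Y$ are those indexed by $\fZ$. They form a basis of $H_2(Y)$, with intersection matrix $M_\fZ$. Each component of $Y$ has a puncture with nontrivial monodromy, so $H_0(Y)=0$. Since $\chi(Y)=2z-\fE$, we get $\dim H_1(Y)=|\fZ|-2z+\fE$. Also $H_1(W',\partial W')\cong H^3(Y)=0$. The exact sequence of $(W',\partial W')$ now gives $\eta_x(C)=\nullity M_\fZ+\dim H_1(Y)$, as claimed.

For the signature, take $Z=D\cup-W$, so that $\Sign Z=-2$. Reverse the orientations of the spheres and disks together with that of $W$. This preserves their meridians and changes the signs of their intersection numbers. The disks close $G$ up to a surface $\hat G$ with $\hat G\cdot\hat G=-\Delta/2$ and $\hat G\cdot S_v=-s_v$. Apply \eqref{nc} to $\hat G$ and the non-null spheres. Their exterior is $X\cup-W'$, glued along a $3$-manifold with acyclic boundary. By Novikov additivity, the left side of \eqref{nc} is $\sig_x(C)-\Sign M_\fZ$. Since $s_v\psi(2x)=\psi(2xs_v)$, the right side is
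\[
-2+\Delta B(2x)+2\sum_vw_vB(xc_v)-\sum_{vv'}\psi(xc_v)\psi(xc_{v'}).
\]
This proves the proposition. \qed

\section{Proof of Theorem \ref{seq}}

Here $x$ is rational, and $O(1)$ denotes a quantity bounded independently of $m$ and $x$. We have
\[
n_-=0.1838\,m^2+O(1),\qquad n_+=0.1922\,m^2+O(1).
\]
By \cite[Proposition 1.6]{GO}, $-\Delta=64n_--56n_++224=m^2-1$, which is the Rokhlin--Mishachev formula. The number of ovals is congruent to $g$ modulo $2$, and is less than $g$ for large $m$.

The region containing the empty ovals has $c_v=-15$. For an empty oval of sign $\epsilon$, the values of $c_v$ at its interior, at the oval, and at its arrowhead are $15-2\epsilon$, $-2(15-2\epsilon)$, and $2\epsilon$. The oval also lowers the weight of the surrounding region by $2$. Put $t=15x$ and $y=t-2\epsilon x$. By Proposition \ref{form}, the oval contributes
\[
\kappa(t,y)=4B(y)-4B(t)+\psi(2y)\bigl(\psi(y)-\psi(t)-\psi(y-t)\bigr)+\delta(y)
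\]
to the signature, where $\delta$ is the characteristic function of $\BZ$. Apart from these contributions, the signature is $-m^2B+O(1)$, where $B=B(2x)$. The nullity, apart from the contributions of the empty ovals, is $O(1)$.

\emph{The case $t\in\BZ$.} Then $2y\notin\BZ$. Each empty oval contributes $4B$ to the signature and $1$ to the nullity. So
\[
|\sig_x|+\eta_x=(0.376+0.504\,B)\,m^2+O(1).
\]
At $x=4/15$ we have $B=56/225$, and the coefficient is $0.50144$. Since $g\sim m^2/2$, Theorem \ref{main} prohibits $C_m$ for large $m$. At the other multiples of $1/15$ we have $B\le6/25$. The coefficient is then at most $0.49696$, so \eqref{old} holds for large $m$.

\emph{The case $t\notin\BZ$.} An empty oval contributes $1$ to the nullity if $y\in\frac12+\BZ$, and $0$ otherwise. Let $d\in(0,1/2]$ be the distance from $2x$ to $\BZ$, so that $B=d-d^2$. The two kinds of empty ovals have $y\equiv t\pm d\pmod 1$, and
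\[
\kappa(t,t\pm d)=2d-4d^2\mp\psi(t\pm d+\tfrac12)\mp(1-4d)\psi(t).
\]
For the upper sign, this is checked by taking $0<t<1$ and comparing $t+d$ with $1/2$ and $1$. The lower sign follows from $\kappa(-t,-y)=\kappa(t,y)$.

Hence a single empty oval contributes at most $3$ to each of $\pm\sig_x+\eta_x$. A pair of opposite signs contributes
\[
4d-8d^2+\psi(t-d+\tfrac12)-\psi(t+d+\tfrac12)
\]
to the signature. This equals $8B$ or $8B-2$ if the pair contributes no nullity. Otherwise it equals $8B-1$, and the pair contributes nullity $1$. Form $n_-$ such pairs. Since $8n_->m^2$ and $0<B\le1/4$, we obtain
\begin{align*}
\sig_x+\eta_x&\le B(8n_--m^2)+3(n_+-n_-)+O(1)\le0.15\,m^2+O(1),\\
-\sig_x+\eta_x&\le2n_-+3(n_+-n_-)+O(1)\le0.40\,m^2+O(1).
\end{align*}
So \eqref{old} holds at all these $x$ once $m$ is large. \qed

\section{Proof of Theorem \ref{vz}}

Let $A=\{f=0\}$, with $f$ real of odd degree $m$, and put $E=\cp\setminus A$. By Zariski's theorem, $\pi_1(E)=\BZ_m$. For $j$ prime to $m$, let $\CM_j$ be the local system on $E$ with monodromy $e^{2\pi ij/m}$ around $A$.

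\begin{lem}\label{one}
$\dim H^1(\tilde X;\CM_j)\le1$.
\end{lem}

\begin{proof}
The dimension is invariant under Galois conjugation, so we may take $j=1$. After a real change of coordinates, $\Omega$ is transverse to $A$.

We use the following fact \cite[Corollary 2.21]{DM}. For a local system on a punctured sphere with monodromies $e^{2\pi i\mu_k}$, $0<\mu_k<1$, the Hermitian intersection form on $H^1$ is nondegenerate, with indices of inertia $\sum\mu_k-1$ and $\sum(1-\mu_k)-1$. For $\CM_1$ on $\Omega\setminus A$, which has $2m$ punctures, the indices are $1$ and $2m-3$. By Lemma \ref{conic}, it is enough to show that the image of $H^1(\tilde X;\CM_1)$ is isotropic.

Represent two classes by closed twisted $1$-forms $\xi,\xi'$ vanishing near $A\setminus C$. Then $\xi\wedge\bar\xi'$ is an ordinary closed form on $\cp\setminus\rp$. We must show that its integral over $\Omega$ is zero. Let $\pi:N\to A$ be an equivariant tubular neighborhood. For small $\varepsilon>0$, the curve
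\[
f^2+\varepsilon(z_0^2+z_1^2+z_2^2)^m=0
\]
lies in $N\setminus\rp$. Perturb it to a smooth closed surface $F$ transverse to $A$ and to $\pi^{-1}(C)$. It is homologous to $m\Omega$ in $\cp\setminus\rp$.

The space $\pi^{-1}(A\setminus C)\setminus A$ is acyclic. On it, $\xi$ and $\xi'$ are therefore differentials of sections which vanish near $A$. So, without changing $\int_F\xi\wedge\bar\xi'$, we may assume that on $F$ both forms are supported in thin annuli about the circles $F\cap\pi^{-1}(C)$. These circles miss $A$. By an isotopy of $F$ supported away from $A$, we can move the support of $\xi'$ to parallel annuli disjoint from the support of $\xi$. Hence $m\int_\Omega\xi\wedge\bar\xi'=\int_F\xi\wedge\bar\xi'=0$.
\end{proof}

The rest is the argument of \cite{VZ}. Take $j=(m-1)/2$. The boundary of a tubular neighborhood of $A$ is acyclic, and $H^1(E;\CM_j)=0$. So the intersection form on $H^2(E;\CM_j)$ is nondegenerate, of rank $\chi(E)=m^2-3m+3$. By \eqref{nc}, its signature is $1-(m^2-1)/2$. Its positive index is therefore $(m-3)^2/4$.

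Since $m$ is odd, every region $R$ is orientable. The real points of the universal cover $\{f=1\}\subset\BC^3$ of $E$ trivialize $\CM_j$ over $R$. Thus $R$ defines a class $[R]\in H^2(E;\CM_j)$. These classes are pairwise orthogonal, and $[R]\cdot[R]=-\chi(R)$ \cite[\S1.3]{VZ}. One sees this by pushing the regions off along $iw$, where $w$ is a vector field on $\rp$ which is tangent to $C$ and has no zeros on $C$.

The Gysin sequence of the regions in $E$ reads
\[
0\to H^1(\tilde X;\CM_j)\to\bigoplus_R\BC\to H^2(E;\CM_j).
\]
By Lemma \ref{one}, the classes $[R]$ satisfy at most one independent linear relation. Suppose there are $\ell\ge1$ non-empty ovals. Then $\ell+1$ regions have $\chi(R)\le0$: the outer region, and the region immediately inside each non-empty oval. Their classes span a positive semidefinite subspace of dimension at least $\ell$. Hence $\ell\le(m-3)^2/4$. \qed

\end{document}
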